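\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{mytheor}{Theorem}
\renewcommand{\themytheor}{\Alph{mytheor}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hV}{\widehat{V}}
\DeclareMathOperator{\df}{df}

\begin{document}

\title{Non-amenable groups are maximally Ulam unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every non-amenable discrete group has unitary almost representations of arbitrarily small defect that stay at distance at least $\sqrt2$ from all unitary representations, even after the Hilbert space is enlarged. In this form the constant is optimal. The same almost representations are no closer to the coefficients of uniformly bounded representations than they are to zero. We also show that a group is amenable if and only if the infinite multiple of its regular representation is locally rigid.
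\end{abstract}

\section{Introduction}

Let $G$ be a discrete group, countable or not, with identity element $o$. For maps from $G$ to the bounded operators on a complex Hilbert space we write
\[
\lVert\rho\rVert=\sup_{g}\lVert\rho(g)\rVert,\qquad \df(\rho)=\sup_{g,h}\lVert\rho(g)\rho(h)-\rho(gh)\rVert .
\]
The number $\df(\rho)$ is the {\em defect} of $\rho$, and $\lVert\rho_1-\rho_2\rVert$ is the {\em distance} between two maps. A {\em unitary quasirepresentation} is a map $u$ with unitary values and $u(o)=1$. It is a {\em $\delta$-representation} if $\df(u)\le\delta$. The group is {\em strongly Ulam stable} if the distance from a $\delta$-representation to the set of unitary representations on the same space tends to zero with $\delta$, uniformly over all Hilbert spaces.

Kazhdan \cite{K82} proved that amenable groups have this property. Rolli \cite{R09} gave an elementary proof that the free group $F_2$ does not. Burger, Ozawa and Thom \cite{BOT13} extended this to groups containing $F_2$, and asked whether the property characterizes amenability. Alpeev \cite{A20} proved instability for wreath products of non-trivial abelian groups with non-amenable ones. For countable groups the question was recently answered.

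\begin{theor}[OpenAI, \cite{O26b}]\label{thm: known ulam}
A countable non-amenable group has, for every $\delta>0$, a $\delta$-representation whose distance from every unitary representation on the same space exceeds $1/10$.
\end{theor}

One would like to know how large this distance can be, and whether a more generous kind of correction would succeed. One possibility is to enlarge the Hilbert space. This is known not to help for $F_2$ (see \cite{BOT13,A20}), and Roydor \cite[Proposition 3.2]{Ro26} has constructed examples for $F_\infty\times F_\infty$ that resist dilation. Another possibility is to admit uniformly bounded representations. For a non-amenable group this is a strictly wider class, by the solution of Dixmier's problem, which followed partial results of Monod and Ozawa \cite{MO10} and Alpeev \cite{A20}, among others.

\begin{theor}[OpenAI, \cite{O26a}]\label{thm: known dixmier}
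A discrete group is amenable if and only if all of its uniformly bounded representations are similar to unitary ones.
\end{theor}

A third possibility is to ask only for a much smaller defect. Our main result rules out all three, for every non-amenable group.

\begin{mytheor}\label{thm: main}
Let $G$ be a non-amenable group and $0<\delta\le1$. There is a $\delta$-representation $u$ of $G$ on $\Hi=\ell_2(G)\otimes\ell_2(\N)$ such that the following holds for every Hilbert space $\Ki$.
\begin{enumerate}
\item For every unitary representation $\rho$ on $\Ki$ and every isometry $S:\Hi\to\Ki$,
\[
\sup_g\lVert\rho(g)S-Su(g)\rVert\ge\sqrt2 .
\]
In particular, $u$ is at distance at least $\sqrt2$ from every unitary representation on $\Hi$.
\item For every uniformly bounded representation $\rho$ on $\Ki$ and all bounded operators $A:\Ki\to\Hi$ and $B:\Hi\to\Ki$,
\[
\sup_g\lVert u(g)-A\rho(g)B\rVert\ge1 .
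\]
\item For every unitary quasirepresentation $\rho$ on $\Ki$ and every isometry $S:\Hi\to\Ki$,
\[
\sup_g\lVert\rho(g)S-Su(g)\rVert^2\ge2-28\df(\rho)/\delta .
\]
\end{enumerate}
\end{mytheor}

The first two bounds are best possible. Whatever $u$ is, the value $\sqrt2$ is attained by the regular representation on $\ell_2(G)\otimes\Hi$, with $S$ the inclusion of the fiber over $o$, and the value $1$ is attained by $A=0$. Less obviously, $\sqrt2$ remains optimal if the approximation is required on the whole of the larger space.

\begin{mytheor}\label{thm: sharp}
For every $\delta$-representation $u$ of any group there is a multiple $\pi$ of the regular representation such that $u\oplus\pi$ is within distance $\sqrt2+2\delta$ of a unitary representation.
\end{mytheor}

For a $\delta$-representation $u$, take the infimum of $\lVert u\oplus u'-\rho\rVert$ over all unitary quasirepresentations $u'$ and all unitary representations $\rho$. Let $\Delta_G(\delta)$ be the supremum of this quantity over $u$. The {\em extensional strong Ulam stability} of \cite{A20} means that $\Delta_G(\delta)\to0$ as $\delta\to0$. Kazhdan's theorem and Theorems \ref{thm: main} and \ref{thm: sharp} give a dichotomy.

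\begin{cor}\label{cor: dichotomy}
The limit $\lim_{\delta\to0}\Delta_G(\delta)$ equals $0$ if $G$ is amenable and $\sqrt2$ otherwise.
\end{cor}

The proof of Theorem \ref{thm: main} owes much to \cite{O26b}. From that paper come the marking of paths by means of a boundary action, the flat involution $J$, the cancellation between two orthonormal bases, and the principle that errors made at different steps of a path should live on orthogonal subspaces. There a perturbation of the inner product is spread over $N$ steps of size about $N^{-1/2}$ and is encoded in anticommuting involutions, so that its total effect stays bounded. Here the inner product is left alone, the involutions commute, and each step is a rotation through an angle $\theta$ independent of $N$. We show that the defect is of order $\theta$ however large $N$ is, by comparing with an exact cocycle on a larger space. A martingale estimate then shows that the correlation with any uniformly bounded representation is of order $1/(\theta\sqrt N)$.

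We next turn to rigidity. A unitary representation is {\em locally rigid} if all unitary representations sufficiently close to it are unitarily equivalent to it. It is {\em strongly rigid} if, moreover, the conjugating unitary can be taken to tend to $1$ with the distance. A group is {\em deformation rigid} if this holds uniformly over all of its unitary representations. Representations that are not strongly rigid were found in \cite{BOT13} for groups containing $F_2$, and in \cite{A20} for groups containing a wreath product of a non-trivial group with a non-amenable one. Write $\lambda$ for the left regular representation, $\lambda^k$ for the sum of $k$ copies, and $\lambda^\infty$ for the sum of countably many copies.

\begin{mytheor}\label{thm: rigidity}
Let $G$ be a non-amenable group and $\varepsilon>0$. For every sufficiently large integer $k$ there is a unitary operator $U:\ell_2(G)\otimes\ell_2(\N)\to\ell_2(G)\otimes\C^k$ with
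\[
\sup_g\lVert U\lambda^\infty(g)-\lambda^k(g)U\rVert\le\varepsilon .
\]
In particular, $\lambda^\infty$ is not locally rigid.
\end{mytheor}

\begin{cor}\label{cor: equivalence}
For a discrete group, each of the following is equivalent to amenability: strong Ulam stability; extensional strong Ulam stability; deformation rigidity; strong rigidity of all unitary representations; local rigidity of $\lambda^\infty$.
\end{cor}

Countable unitarizable groups are deformation rigid \cite[Theorem 4.3]{BOT13}, so Theorem \ref{thm: rigidity} contains the countable case of Theorem \ref{thm: known dixmier}. It is not an independent proof of that result, since we use the edge assignment and the random vectors of \cite{O26a}.

Finally, \cite{A20} studies quasirepresentations of measure preserving equivalence relations. These are measurable operator-valued functions on the relation, with defect and distance given by essential suprema. Instability is proved there for orbit relations of Bernoulli actions. It holds for all free actions.

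\begin{cor}\label{cor: relations}
The orbit equivalence relation of any essentially free probability measure preserving action of a countable non-amenable group has, for every $\delta>0$, a $\delta$-representation at distance at least $\sqrt2$ from all of its unitary representations.
\end{cor}

Three questions are not settled here. If no enlargement of the space is allowed, we only show that the worst distance lies in $[\sqrt2,2]$; for some groups it is at least $\sqrt3$ \cite{BOT13}. We do not know whether $k=1$ is possible in Theorem \ref{thm: rigidity}. Our methods also do not treat continuous representations of non-discrete locally compact groups.

\section{Flat matrices and colourings of groups}

Standard basis vectors are denoted by $\e_w$, $\e_x$, and so on. Put $\varphi(x)=8\sqrt{x(1-\log x)}$. This function increases on $(0,1]$ and tends to $0$ at $0$. The following is a standard estimate; compare \cite[Section 3]{O26b}.

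\begin{lem}\label{lem: flat}
For $1\le m\le n$ there is a real orthogonal $n\times n$ matrix all of whose $m\times m$ submatrices have norm at most $\varphi(m/n)$.
\end{lem}

\begin{proof}
Let $O$ be Haar distributed, and put $L=1+\log(n/m)$ and $\tau=4\sqrt{mL/n}$. For real unit vectors $a,b$, the probability that $\lvert\langle Oa,b\rangle\rvert>\tau$ is at most $2\exp(-n\tau^2/2)=2\exp(-8mL)$, by the usual bound for spherical caps. In the unit sphere of each $m$-dimensional coordinate subspace choose a $1/4$-net with at most $9^m$ points. Together the nets have at most $9^m\exp(mL)$ points. Since $2\cdot81^m\exp(-6mL)<1$, some $O$ satisfies $\lvert\langle Oa,b\rangle\rvert\le\tau$ for all pairs of these points. Its $m\times m$ submatrices then have norm at most $2\tau$.
\end{proof}

The next result will be used only for Theorem \ref{thm: rigidity}.

\begin{theor}[{\cite[Theorem 5.2]{BDDW08}}]\label{thm: rip}
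There is an absolute constant $C_0$ such that, for $1\le r<n$ and $k\ge C_0r\log n$, some $k\times n$ matrix $\Phi$ satisfies $\frac12\lVert z\rVert\le\lVert\Phi z\rVert\le\frac32\lVert z\rVert$ for all $z\in\C^n$ with at most $r$ non-zero coordinates.
\end{theor}

A {\em boundary} of $G$ is a compact Hausdorff $G$-space in which the weak-$*$ closure of the orbit of every probability measure contains all point masses. By a theorem of Furstenberg, a non-amenable group has a boundary $K$ with more than one point (see \cite[Chapter III]{G76}). All orbits in $K$ are dense. There are no isolated points, since otherwise $K$ would be finite and would carry an invariant measure. Hence every non-empty open set contains any finite number of disjoint non-empty open sets. Fix a point $\xi\in K$.

The next two statements are taken from \cite[Section 2]{O26b}, with minor changes of form. We include the proofs.

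\begin{lem}\label{lem: list}
Let $U\subset K$ be open and non-empty, and let $0<\beta<1$. There is a finite list of elements $s\in G$, all satisfying $s\xi\in U$, such that for each $k\in K$ the proportion of the list with $sk\notin U$ is at most $\beta$.
\end{lem}

\begin{proof}
Take a continuous $\psi:K\to[0,1]$ that vanishes outside $U$ and attains the value $1$. Let $\nu$ be a probability measure on $K$. Applying the boundary property to $(\nu+\delta_\xi)/2$, we find $s$ for which both $\int\psi(sk)\,d\nu(k)$ and $\psi(s\xi)$ are as close to $1$ as we wish. In particular $s\xi\in U$. By the minimax theorem, some convex combination of the functions $k\mapsto\psi(sk)$ with $s\xi\in U$ exceeds $1-\beta$ on all of $K$. We may take the coefficients rational, and clearing denominators gives the list.
\end{proof}

\begin{prop}\label{prop: colouring}
Let $G$ be non-amenable, $N\ge1$, $0<\beta<1$, and let $X$ be a finite non-empty set. There are a finite set $Y$, maps $s_t:X\times Y\to G$ and sets $Z_t(x)\subset G$, for $1\le t\le N$ and $x\in X$, with the following properties, where $Z_t=\bigcup_xZ_t(x)$ and $Z_{N+1}=\{o\}$:
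\begin{enumerate}
\item[(C1)] for each $t$ the sets $Z_t(x)$ are pairwise disjoint, and $Z_1\ne G$;
\item[(C2)] $Z_{t+1}\,s_t(x,y)^{-1}\subset Z_t(x)$ for all $t,x,y$;
\item[(C3)] for all $t,x$ and all $v\in G$, at most $\beta\lvert Y\rvert$ elements $y$ satisfy $v\,s_t(x,y)^{-1}\notin Z_t(x)$.
\end{enumerate}
The cardinality of $Y$ can be taken even and arbitrarily large.
\end{prop}

\begin{proof}
Let $U_1\subset K$ be open, non-empty and not dense. Given $U_t$, choose disjoint non-empty open sets $U_t(x)\subset U_t$, $x\in X$. Let $s_t(x,\cdot)$ be the list that Lemma \ref{lem: list} provides for $U_t(x)$. Put $U_{t+1}=\bigcap_{x,y}s_t(x,y)^{-1}U_t(x)$, which is an open neighbourhood of $\xi$. After repeating the lists we may index all of them by one set $Y$ of large even cardinality.

Put $Z_t(x)=\{w:w^{-1}\xi\in U_t(x)\}$. Then (C1) holds because the orbit of $\xi$ is dense. Moreover, $vs^{-1}\in Z_t(x)$ if and only if $s(v^{-1}\xi)\in U_t(x)$. This gives (C3). It also gives (C2), because $v^{-1}\xi\in U_{t+1}$ for $v\in Z_{t+1}$.
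\end{proof}

\section{Spaces of paths}\label{sec: paths}

In this section and the next, $G$ is non-amenable, $N\ge2$ and $0<\eta<1/4$. We write $C_N$ for constants that depend on $N$ alone, and $T\approx T'$ means $\lVert T-T'\rVert\le C_N\eta$. In the end $\eta$ will be chosen after $N$.

Fix an integer $d\ge\eta^{-2}$. Let $(a_x)_{x\in X}$, $\lvert X\rvert=2d$, be the union of the standard basis and the Fourier basis of $\C^d$. Put $f(x)=1$ on the first basis and $f(x)=-1$ on the second. Then $\lvert\langle a_x,a_{x'}\rangle\rvert\le\eta$ for $x\ne x'$. A trace may be computed in either basis, so
\begin{equation}\label{eq: cancel}
\sum_{x\in X}f(x)\langle La_x,L'a_x\rangle=0
\end{equation}
for any linear maps $L,L'$ from $\C^d$ to a Hilbert space.

Choose $\beta\le1/3$ with $\varphi(3\beta)\le\eta$, and apply Proposition \ref{prop: colouring} with $\lvert Y\rvert=2n$, $n\ge1/\beta$. Let $O$ be given by Lemma \ref{lem: flat} for $m=\lceil2\beta n\rceil\le3\beta n$. On $\C^Y$ consider
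\[
J=\begin{pmatrix}0&O\\O^*&0\end{pmatrix}.
\]
This is a self-adjoint unitary with zero diagonal. Its compression to any set of at most $\beta\lvert Y\rvert$ coordinates has norm at most $\eta$.

For $0\le t\le N$ put
\[
\Hi_t=\ell_2(G)\otimes(\C^X\otimes\C^Y)^{\otimes t}\otimes(\C^d\otimes\C^Y)^{\otimes(N-t)} .
\]
We call the first factor the {\em location}, and the $N$ bracketed factors the {\em registers}. The group acts on the location by left translation, and we denote this action by $\lambda$ as well. For $2\le t\le N$, let $\gamma_t$ act as multiplication by $f$ on the factor $\C^X$ of register $t$, and as $J$ on the factor $\C^Y$ of register $t-1$. This makes sense on $\Hi_j$ for all $j\ge t$. The $\gamma_t$ are commuting self-adjoint unitaries.

We have $\Hi_N=\ell_2(G)\otimes\C^I$, where $I=(X\times Y)^N$. For $i=(x_1,y_1,\dots,x_N,y_N)$, we regard the basis vector $\e_v\otimes\e_i$ as the path $w_0,\dots,w_N$ with
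\[
w_N=v,\qquad w_t=w_{t-1}s_t(x_t,y_t).
\]
Given $p\in G$, we say that step $t$ of this path is {\em $p$-descending} if $w_{t-1}\in pZ_t(x_t)$. Let $\hE^p_t$ be the projection onto the span of such paths, and put $F^p_t=1-\hE^p_t$.

\begin{lem}\label{lem: relations}
The projections $\hE^p_t$ commute with each other. For $2\le t\le N$ and $p\in G$:
\begin{enumerate}
\item $\hE^p_t\le\hE^p_{t-1}$;
\item $\gamma_t$ commutes with $\hE^p_j$ for all $j\ge t$;
\item $\lVert F^p_{t-1}\gamma_tF^p_{t-1}\rVert\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The projections are diagonal, and (1) follows from (C2). The only label that $\gamma_t$ changes is $y_{t-1}$, and this does not affect $w_{t-1},\dots,w_N$. This gives (2). For (3), fix $v$ and all labels except $y_{t-1}$. On the resulting copy of $\C^Y$ the operator $\gamma_t$ is $\pm J$, and by (C3) the projection $F^p_{t-1}$ selects at most $\beta\lvert Y\rvert$ coordinates.
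\end{proof}

Our quasirepresentation will act on the smaller space $\Hi_0$, where only descending steps can be followed. Define $D^p_t:\Hi_{t-1}\to\Hi_t$, acting on the location and on register $t$, by
\[
\e_w\otimes a\otimes\e_y\longmapsto\langle a,a_x\rangle\,\e_{ws_t(x,y)}\otimes\e_x\otimes\e_y\qquad\text{if }w\in pZ_t(x),
\]
and by zero if $w\notin pZ_t$. By (C1) this is a well-defined partial isometry. Its final projection $P^p_t$ selects the locations $v$ and labels $(x,y)$ in register $t$ such that $vs_t(x,y)^{-1}\in pZ_t(x)$. By (C2), $D^p_tP^p_{t-1}=D^p_t$ for $t\ge2$. Therefore $T^p_t=D^p_t\cdots D^p_1$ is a partial isometry from $\Hi_0$ to $\Hi_t$ with final projection $P^p_t$. On $\Hi_0$ we define self-adjoint contractions
\[
E^p_t=(T^p_t)^*T^p_t,\qquad\Gamma^p_t=(T^p_t)^*\gamma_tT^p_t .
\]
Conjugation by $\lambda(g)$ replaces $p$ by $gp$ in all of these operators.

As long as only three points $p$ are involved, $\Hi_0$ can be treated as a subspace of the space of paths.

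\begin{lem}\label{lem: transfer}
For every set $\mathcal C\subset G$ of at most three elements there is an isometry $\Psi:\Hi_0\to\Hi_N$ such that, for all $p\in\mathcal C$ and all $t$,
\[
\Psi E^p_t\approx\hE^p_t\Psi,\qquad\Psi\Gamma^p_t\approx\gamma_t\hE^p_t\Psi,\qquad\Psi(T^p_N)^*\approx\hE^p_N .
\]
\end{lem}

\begin{proof}
Fix $t$ and $w\in G$. By (C1), at most three elements $x$ satisfy $w\in pZ_t(x)$ for some $p\in\mathcal C$. The Gram matrix of the corresponding vectors $a_x$ is within $2\eta$ of the identity. Symmetric orthonormalization therefore moves each of them by at most $2\eta$. So there is an isometry $O_{t,w}:\C^d\to\C^X$ with $\lVert O_{t,w}a_x-\e_x\rVert\le2\eta$ for these $x$. Define $\Psi_t:\Hi_{t-1}\to\Hi_t$, acting on the location and on register $t$, by
\[
\e_w\otimes a\otimes\e_y\longmapsto\sum_{x\in X}\langle O_{t,w}a,\e_x\rangle\,\e_{ws_t(x,y)}\otimes\e_x\otimes\e_y .
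\]
This is $\bigoplus_wO_{t,w}$ followed by a permutation of the basis, so it is an isometry. For $p\in\mathcal C$, the operator $\Psi_t(D^p_t)^*-P^p_t$ is conjugate by that permutation to a direct sum over $w$ of blocks of norm at most $2\eta$.

Put $\Psi_{\le t}=\Psi_t\cdots\Psi_1$. Using $P^p_{t-1}(D^p_t)^*=(D^p_t)^*$, we get by induction
\[
\Psi_{\le t}(T^p_t)^*\approx P^p_t,\qquad\text{and hence}\qquad T^p_t\approx P^p_t\Psi_{\le t}.
\]
Let $b$ be $1$ or $\gamma_t$. It commutes with $P^p_t$, so $\Psi_{\le t}(T^p_t)^*bT^p_t\approx bP^p_t\Psi_{\le t}$.

The map $\Psi_N\cdots\Psi_{t+1}$ acts as the identity on the first $t$ registers, and it sends vectors located at $v$ to combinations of paths with $w_t=v$. Hence it intertwines $bP^p_t$ with $b\hE^p_t$ exactly. Since $P^p_N=\hE^p_N$, the isometry $\Psi=\Psi_{\le N}$ has all three properties.
\end{proof}

\section{Quasirepresentations from small rotations}\label{sec: rotations}

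Fix $0<\theta\le1$; the constants $C_N$ will not depend on it. For $p,q\in G$ define unitary operators on $\Hi_0$ by
\[
U_{qp}=\exp\big(\theta[E^p_{N-1},\Gamma^q_N]\big)\cdots\exp\big(\theta[E^p_1,\Gamma^q_2]\big),\qquad V_{qp}=U_{pq}^*U_{qp}.
\]
Let $\hU_{qp}$ and $\hV_{qp}$ be the unitaries on $\Hi_N$ given by the same formulas, with $\hE^p_t$ in place of $E^p_t$ and $\gamma_t\hE^p_t$ in place of $\Gamma^p_t$. For skew-adjoint $K$ and $K'$ we have $\lVert\Psi\exp K-(\exp K')\Psi\rVert\le\lVert\Psi K-K'\Psi\rVert$. So Lemma \ref{lem: transfer} gives
\begin{equation}\label{eq: transfer}
\Psi V_{qp}\approx\hV_{qp}\Psi\qquad(p,q\in\mathcal C).
\end{equation}

We will compare $\hV$ with an exact coboundary. On $\Hi_N$ put, for $2\le t\le N$,
\[
K^p_t=\gamma_tF^p_{t-1}-F^p_{t-1}\gamma_t,\qquad\Omega^p_t=\exp(\theta K^p_t),\qquad W^p_t=\Omega^p_t\cdots\Omega^p_2,
\]
and let $W^p_0=W^p_1=1$. The operator $K^p_t$ is a skew-adjoint contraction. By Lemma \ref{lem: relations} it commutes with $\hE^q_j$ for all $j\ge t$ and all $q$, and $K^p_t\hE^p_t=0$. Finally, put
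\[
M_t=\cos\theta+\gamma_t\sin\theta,\qquad M=M_N\cdots M_2 .
\]

The key point is that the first term in the next bound does not depend on $N$.

\begin{lem}\label{lem: coboundary}
For all $p,q\in G$,
\[
\lVert\hV_{qp}-(W^q_N)^*W^p_N\rVert\le2\theta+C_N\eta\qquad\text{and}\qquad\hV_{qp}F^p_1\hE^q_N\approx MF^p_1\hE^q_N .
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq: rotation}
\Omega^p_tF^p_{t-1}\approx M_tF^p_{t-1}.
\end{equation}
Drop the indices and let $R(s)=(\cos s+\gamma\sin s)F$. Then
\[
R'(s)-KR(s)=(\cos s-\gamma\sin s)F\gamma F,
\]
which has norm at most $2\eta$ by Lemma \ref{lem: relations}(3). Integrating the derivative of $\exp(-sK)R(s)$ over $[0,\theta]$ gives \eqref{eq: rotation}.

For $t\le j$ the range of $M_j\cdots M_{t+1}F^p_t$ lies in that of $F^p_j$, by Lemma \ref{lem: relations}(1) and (2). So we may iterate \eqref{eq: rotation} to obtain
\begin{equation}\label{eq: tail}
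\Omega^p_N\cdots\Omega^p_{t+1}F^p_t\approx M_N\cdots M_{t+1}F^p_t\qquad(1\le t\le N).
\end{equation}

Let $\Pi_t=F^p_tF^q_t$ for $1\le t\le N$, and let $\Pi_0=0$, $\Pi_{N+1}=1$. These projections increase with $t$. Thus the projections $Q_t=\Pi_t-\Pi_{t-1}$, $1\le t\le N+1$, are orthogonal and sum to $1$. Write $\Sigma_t=(W^q_t)^*W^p_t$. Note that $W^p_j$ and $W^q_j$ commute with $\Pi_t$ whenever $j\le t$.

The factor of $\hU_{qp}$ with index $j$ is
\[
\exp\big(\theta K^p_j\hE^q_j\big)=\exp\big(\theta K^p_j(1-\Pi_j)\big).
\]
If $j<t$, it preserves the range of $Q_t$ and agrees there with $\Omega^p_j$. If $j\ge t$, it is the identity on that range. The same holds with $p$ and $q$ exchanged, so
\begin{equation}\label{eq: blocks}
\hV_{qp}=\sum_{t=1}^{N+1}\Sigma_{t-1}Q_t .
\end{equation}

On the other hand, \eqref{eq: tail} gives $\Omega^p_N\cdots\Omega^p_{t+1}\Pi_t\approx\Omega^q_N\cdots\Omega^q_{t+1}\Pi_t$. Therefore $\Sigma_N\Pi_t\approx\Sigma_t\Pi_t$ for $t\le N$. Together with \eqref{eq: blocks} and $\Sigma_1=\Sigma_0$, this yields
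\[
\Sigma_N-\hV_{qp}\approx\sum_{t=2}^N(\Sigma_t-\Sigma_{t-1})Q_t .
\]
Now
\[
\Sigma_t-\Sigma_{t-1}=(W^q_{t-1})^*\big((\Omega^q_t)^*\Omega^p_t-1\big)W^p_{t-1}.
\]
This operator has norm at most $2\theta$ and commutes with $\Pi_t$. By \eqref{eq: rotation} we have $\Pi_{t-1}(\Omega^q_t)^*\approx\Pi_{t-1}(\Omega^p_t)^*$, and so $\Pi_{t-1}(\Sigma_t-\Sigma_{t-1})\approx0$. Consequently
\[
\Sigma_N-\hV_{qp}\approx\sum_{t=2}^NQ_t(\Sigma_t-\Sigma_{t-1})Q_t .
\]
The right-hand side is block diagonal, so its norm is at most $2\theta$. This proves the first claim.

For the second, observe that $\hE^q_N\le Q_{N+1}$, that $W^p_N$ commutes with $\hE^q_N$, and that $W^q_N$ is the identity on the range of $\hE^q_N$. So \eqref{eq: blocks} gives $\hV_{qp}\hE^q_N=W^p_N\hE^q_N$. It remains to apply \eqref{eq: tail} with $t=1$.
\end{proof}

We now introduce the vectors that will detect instability. By (C1) we can fix $z\in G\setminus Z_1$. For $i\in I$ abbreviate $s_t(x_t,y_t)$ to $s_t$, and put
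\[
g_i=(s_1\cdots s_N)^{-1}z^{-1},\qquad v_i=\e_z\otimes\bigotimes_{t=1}^N(a_{x_t}\otimes\e_{y_t})\in\Hi_0 .
\]
By (C2), every step of every path ending at $o$ is $o$-descending. Therefore $\Lambda\zeta=(T^o_N)^*(\e_o\otimes\zeta)$ defines an isometry $\Lambda:\C^I\to\Hi_0$, and $\Lambda\e_i=\lambda(g_i)v_i$.

The operators $\gamma_t$ and $M$ do not involve the location, and we also regard them as operators on $\C^I$. A non-empty product of distinct $\gamma_t$ has zero diagonal, because $J$ does. Also,
\begin{equation}\label{eq: density}
M^2=\prod_{t=2}^N(1+\gamma_t\sin2\theta).
\end{equation}
It follows that $\lVert M\e_i\rVert=1$ for all $i$.

\begin{prop}\label{prop: quasirep}
The formula $u(g)=V_{o,g}\lambda(g)$ defines a unitary quasirepresentation on $\Hi_0$ with
\[
\df(u)\le6\theta+C_N\eta\qquad\text{and}\qquad\lVert u(g_i)v_i-\Lambda M\e_i\rVert\le C_N\eta\quad(i\in I).
\]
\end{prop}

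\begin{proof}
Clearly $u(o)=1$. The unitaries $(W^q_N)^*W^p_N$ satisfy the cocycle identity exactly. So Lemma \ref{lem: coboundary} and \eqref{eq: transfer}, with $\mathcal C=\{p,q,r\}$, give
\[
\lVert V_{rq}V_{qp}-V_{rp}\rVert\le6\theta+C_N\eta .
\]
Since $u(g)u(h)=V_{o,g}V_{g,gh}\lambda(gh)$, this bounds the defect.

Fix $i$ and take $\mathcal C=\{o,g_i\}$. The path $\e_o\otimes\e_i$ starts at $g_iz\notin g_iZ_1$, so it lies in the range of $F^{g_i}_1\hE^o_N$. By Lemma \ref{lem: transfer}, $\Psi\Lambda\zeta\approx\e_o\otimes\zeta$ for unit vectors $\zeta$. Using \eqref{eq: transfer} and Lemma \ref{lem: coboundary}, we get
\[
\Psi u(g_i)v_i=\Psi V_{o,g_i}\Lambda\e_i\approx\hV_{o,g_i}(\e_o\otimes\e_i)\approx\e_o\otimes M\e_i\approx\Psi\Lambda M\e_i .\qedhere
\]
\end{proof}

\section{Non-amenable groups have non locally rigid representations}

This section does not use Sections \ref{sec: paths} and \ref{sec: rotations}. For an operator $T$ between the spaces of two unitary representations $\pi_1,\pi_2$, put $\partial(T)=\sup_g\lVert T\pi_1(g)-\pi_2(g)T\rVert$. Then $\partial(T^*)=\partial(T)$, and $\partial(TT')\le\lVert T\rVert\partial(T')+\partial(T)\lVert T'\rVert$. We use the same symbol for a representation and for its space.

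\begin{lem}\label{lem: paradox}
Let $G$ be non-amenable. For all large $\ell$ there are positive integers $m_\ell,k_\ell$ and isometries $S_\ell:\lambda^{m_\ell}\to\lambda^{k_\ell}$ such that $m_\ell>k_{\ell+1}$ and $\sum_\ell\partial(S_\ell)<\infty$.
\end{lem}

\begin{proof}
We begin with the edge assignment of \cite[Section 3]{O26a}. Let $R_s$ denote right translation on $\ell_2(G)$. By Kesten's criterion \cite{Ke59}, there are a finite non-empty set $\Sigma\subset G$ and $\varrho<1$ with $\lVert\sum_{s\in\Sigma}R_s\rVert\le\varrho\lvert\Sigma\rvert$. Necessarily $\varrho\lvert\Sigma\rvert\ge1$. List the products of $\ell$ elements of $\Sigma$, with multiplicity, as $s_1,\dots,s_n$, where $n=\lvert\Sigma\rvert^\ell$. Put
\[
r=\lceil\varrho^\ell n\rceil,\qquad k=k_\ell=\lceil\varrho^{2\ell/3}n\rceil,\qquad m=m_\ell=\lceil\varrho^{\ell/3}n\rceil .
\]
For large $\ell$ we have $2r<n$, $k\ge2C_0r\log n$ and $m_\ell>k_{\ell+1}$. The numbers $\eta_\ell=\varphi(m/n)$ are summable, and we may assume $\eta_\ell\le1/2$.

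View $(w,j)\in\mathcal E=G\times\{1,\dots,n\}$ as an edge with source $w$ and target $ws_j$. Since $\lVert\sum_jR_{s_j}\rVert\le r$, a finite set of edges with $a$ sources and $b$ targets has at most $r\sqrt{ab}\le r(a+b)$ elements. Give each element of $G$ exactly $r$ slots as a source and $r$ slots as a target. By Hall's theorem for families of finite sets \cite{H48}, each edge can be given its own slot at one of its two ends. Let $D$ be the set of edges placed at their sources. Then each element of $G$ is the source of at most $r$ edges in $D$, and the target of at most $r$ edges outside $D$. The same is true of each left translate $gD$. Let $P_D$ be the projection onto $\ell_2(D)$.

Take $O$ from Lemma \ref{lem: flat}, and $\Phi$ from Theorem \ref{thm: rip} for vectors with at most $2r$ non-zero coordinates. Define equivariant operators $\widetilde O:\lambda^m\to\ell_2(\mathcal E)$ and $\widetilde\Phi:\ell_2(\mathcal E)\to\lambda^k$ by
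\[
\widetilde O(\e_v\otimes\e_l)=\sum_{j=1}^nO_{jl}\,\e_{(vs_j^{-1},\,j)},\qquad\widetilde\Phi\,\e_{(w,j)}=\e_w\otimes\Phi\e_j .
\]
The operator $\widetilde O$ is an isometry. Decomposing over targets, we see that $\lVert(1-P_{gD})\widetilde O\rVert\le\eta_\ell$ for all $g$. Decomposing over sources, we see that $\widetilde\Phi$ multiplies the norm of any vector in $\ell_2(D\cup gD)$ by a factor between $1/2$ and $3/2$.

Put $S=\widetilde\Phi P_D\widetilde O$. Then $\frac1{16}\le S^*S\le\frac94$, and
\[
\partial(S)=\sup_g\lVert\widetilde\Phi(P_D-P_{gD})\widetilde O\rVert\le3\eta_\ell .
\]
So $S_\ell=S(S^*S)^{-1/2}$ is an isometry. Expanding $x^{-1/2}$ in a power series about $x=2$ shows that $\partial(S_\ell)\le C\eta_\ell$ with an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rigidity}]
Choose $\ell$ with $\sum_{j\ge\ell}\partial(S_j)\le\varepsilon/4$, and let $k\ge k_\ell$. Restrict each $S_j$ to a summand $\lambda\oplus\lambda^{k_{j+1}}$ of $\lambda^{m_j}$. Composing these restrictions gives isometries
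\[
\lambda^{k}\longleftarrow\lambda^{k_\ell}\longleftarrow\lambda\oplus\lambda^{k_{\ell+1}}\longleftarrow\lambda\oplus\lambda\oplus\lambda^{k_{\ell+2}}\longleftarrow\cdots,
\]
where the first arrow is an inclusion and the copies of $\lambda$ already split off are left unchanged. We obtain compatible isometries $\lambda^j\to\lambda^k$, $j\ge1$, each with $\partial\le\varepsilon/4$. They define an isometry $T:\lambda^\infty\to\lambda^k$ with $\partial(T)\le\varepsilon/4$.

To pass to a unitary we use Pe{\l}czy\'nski's decomposition method. Let $Z:\lambda^\infty\oplus\lambda^\infty\to\lambda^\infty$ be an equivariant unitary. Define $U:\lambda^k\oplus\lambda^\infty\to\lambda^k$ by
\[
U(\xi,\zeta)=(1-TT^*)\xi+TZ(T^*\xi,\zeta).
\]
Then $U$ is unitary, $\partial(U)\le4\partial(T)\le\varepsilon$, and $\lambda^k\oplus\lambda^\infty\cong\lambda^\infty$.

The representation $U^*\lambda^k(\cdot)U$ is within $\varepsilon$ of $\lambda^\infty$. The two are not equivalent, because the commutant of $\lambda^k$ is a finite von Neumann algebra and that of $\lambda^\infty$ is not.
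\end{proof}

\section{Non-amenable groups are maximally Ulam unstable}

We return to the notation of Sections \ref{sec: paths} and \ref{sec: rotations}, and write $\Av_i$ for the average over $i\in I$.

\begin{lem}\label{lem: obstruction}
Let $\rho$ be any map from $G$ to the operators on a Hilbert space $\Ki$, with $\lVert\rho\rVert\le c$ for some $c\ge1$. Let $A:\Ki\to\Hi_0$ and $B:\Hi_0\to\Ki$ be contractions. Then
\[
\big\lvert\Av_i\langle A\rho(g_i)Bv_i,\Lambda M\e_i\rangle\big\rvert\le\frac1{\sin2\theta}\left(\frac{2c^3}{\sqrt{N-1}}+(1+c)\df(\rho)\right).
\]
\end{lem}

\begin{proof}
For operators defined on $\C^I$ we use the normalized Hilbert--Schmidt product $\langle T,T'\rangle_2=\Av_i\langle T\e_i,T'\e_i\rangle$. Its norm is unchanged by right multiplication by unitaries. Put
\[
\Xi\e_i=\rho(g_i)Bv_i,\qquad\Gamma=\sum_{t=2}^N\gamma_t,\qquad L=N-1,\qquad h=\sin2\theta .
\]
The quantity to be bounded is $\tau=\langle A\Xi,\Lambda M\rangle_2$, and $\lVert\Xi\rVert_2\le c$.

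We first estimate $\lVert\Xi\Gamma\rVert_2$. For $2\le t\le N$ factor $g_i=g^+_{t,i}\,g^-_{t,i}$, where
\[
g^+_{t,i}=(s_t\cdots s_N)^{-1},\qquad g^-_{t,i}=(s_1\cdots s_{t-1})^{-1}z^{-1}.
\]
Define
\[
\Xi_t\e_i=\rho(g^-_{t,i})Bv_i,\qquad\Xi'_t\e_i=\rho(g^+_{t,i})\Xi_t\e_i,\qquad\zeta_{t,i}=\rho\big((g^-_{t,i})^{-1}\big)\Xi_t\gamma_t\e_i .
\]
Then $\lVert\Xi_t\rVert_2\le c$, $\lVert\Xi'_t-\Xi\rVert_2\le\df(\rho)$ and $\Av_i\lVert\zeta_{t,i}\rVert^2\le c^4$. The operator $\gamma_t$ changes only $y_{t-1}$, and $g^+_{t,i}$ does not depend on that label. So $\Xi'_t\gamma_t\e_i=\rho(g^+_{t,i})\Xi_t\gamma_t\e_i$. This vector differs from $\rho(g_i)\zeta_{t,i}$ by at most $\df(\rho)\lVert\Xi_t\gamma_t\e_i\rVert$. Hence
\begin{equation}\label{eq: pullback}
\big(\Av_i\lVert\Xi\gamma_t\e_i-\rho(g_i)\zeta_{t,i}\rVert^2\big)^{1/2}\le(1+c)\df(\rho).
\end{equation}

Let $t<j$, and fix all labels except $x_j$. The group elements that occur in $\zeta_{t,i}$ and in $\zeta_{j,i}$ involve only steps before $j$, so they do not depend on $x_j$. Thus $\zeta_{t,i}$ is a fixed linear function of $a_{x_j}$, while $\zeta_{j,i}$ is $f(x_j)$ times another such function. By \eqref{eq: cancel}, $\Av_i\langle\zeta_{t,i},\zeta_{j,i}\rangle=0$. It follows that $\Av_i\lVert\sum_t\zeta_{t,i}\rVert^2\le Lc^4$. Summing \eqref{eq: pullback} over $t$ gives
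\begin{equation}\label{eq: martingale}
\lVert\Xi\Gamma\rVert_2\le c^3\sqrt L+(1+c)L\df(\rho).
\end{equation}

With respect to the normalized trace, the $\gamma_t$ are independent uniform signs. By \eqref{eq: density}, with respect to the state with density $M^2$ they are independent signs of mean $h$. So $\lVert M\rVert_2=1$ and $\lVert M(\Gamma-Lh)\rVert_2^2=L(1-h^2)\le L$. Since $\Gamma$ is self-adjoint,
\[
Lh\,\tau=\langle A\Xi\Gamma,\Lambda M\rangle_2-\langle A\Xi,\Lambda M(\Gamma-Lh)\rangle_2 .
\]
Therefore $Lh\lvert\tau\rvert\le\lVert\Xi\Gamma\rVert_2+c\sqrt L$, and \eqref{eq: martingale} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $\theta=\delta/7$, so that $\sin2\theta\ge\delta/7$. For each $N\ge2$ choose $\eta$ so small that $C_N\eta\le\min(\theta,1/N)$ in Proposition \ref{prop: quasirep}. Call the resulting $\delta$-representation $u_N$. It acts on the tensor product of $\ell_2(G)$ with a finite-dimensional space. Let $u=\bigoplus_Nu_N$. This is a $\delta$-representation on $\Hi=\ell_2(G)\otimes\ell_2(\N)$.

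Let $\rho$ be a map with $\lVert\rho\rVert\le c$, $c\ge1$, and let $A,B$ be bounded. Using the elements $g_i$ and the unit vectors $v_i$ of the $N$-th summand, put
\[
\tau_N=\Av_i\langle A\rho(g_i)Bv_i,u(g_i)v_i\rangle .
\]
Proposition \ref{prop: quasirep} and Lemma \ref{lem: obstruction} give
\[
\limsup_{N\to\infty}\lvert\tau_N\rvert\le7\lVert A\rVert\lVert B\rVert(1+c)\df(\rho)/\delta .
\]
If $\rho$ is a uniformly bounded representation, then $\tau_N\to0$. Since
\[
\sup_g\lVert u(g)-A\rho(g)B\rVert\ge\lvert1-\tau_N\rvert
\]
for all $N$, we obtain (2). If $\rho$ is a unitary quasirepresentation, take $A=S^*$, $B=S$ and $c=1$. Then
\[
\sup_g\lVert\rho(g)S-Su(g)\rVert^2\ge\Av_i\lVert\rho(g_i)Sv_i-Su(g_i)v_i\rVert^2=2-2\operatorname{Re}\tau_N .
\]
Letting $N\to\infty$ gives (3), and (1) is a special case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: equivalence}]
Suppose $G$ is amenable. Both stability properties follow from \cite{K82}. For two unitary representations at distance $\delta<1$, the average of $\rho_1(g)\rho_2(g)^{-1}$ over an invariant mean is an intertwiner within $\delta$ of the identity. Its polar part is a unitary intertwiner within $2\delta$ of the identity. This gives the three rigidity properties. If $G$ is not amenable, all five properties fail by Theorems \ref{thm: main} and \ref{thm: rigidity}.
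\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: relations}]
Let $G$ act on $(\mathcal X,\mu)$, and take $u$ from Theorem \ref{thm: main}. Then $(\omega,g\omega)\mapsto u(g)$ is a $\delta$-representation of the orbit relation. Suppose that a unitary representation $\sigma$ of the relation lies at distance $\kappa$ from it. The formula $(\rho(g)\xi)(g\omega)=\sigma(\omega,g\omega)\xi(\omega)$ defines a unitary representation of $G$ on $L_2(\mathcal X,\mu,\Hi)$. If $S$ embeds $\Hi$ as the constant functions, then $\lVert\rho(g)S-Su(g)\rVert\le\kappa$ for all $g$. Hence $\kappa\ge\sqrt2$.
\end{proof}

\section{The constant $\sqrt2$ is optimal}

Here $G$ is any group, and $\sigma$ is the multiple of $\lambda$ acting on $\ell_2(G)\otimes\ell_2(G\times\N)$. We write $\mathbf 1$ for the one-dimensional trivial representation. The next lemma uses the Koszul complex of $\ell_2(G)$.

\begin{lem}\label{lem: koszul}
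The representation $\mathbf 1\oplus\sigma$ is within distance $\sqrt2$ of a representation unitarily equivalent to $\sigma$.
\end{lem}

\begin{proof}
Let $\pi_0$ and $\pi_1$ be the representations on the even and odd parts of the Hilbert space exterior algebra of $\ell_2(G)$. For $g\in G$ let $c_g$ be the sum of exterior multiplication by $\e_g$ and its adjoint. The $c_g$ are pairwise anticommuting self-adjoint unitaries that exchange the two parts, and $G$ permutes them. Thus $c_o$ is a unitary from the even part to the odd part, and
\[
\lVert\pi_1(g)c_o-c_o\pi_0(g)\rVert=\lVert c_g-c_o\rVert\le\sqrt2 .
\]
So $\pi_0\oplus\sigma$ is within $\sqrt2$ of a conjugate of $\pi_1\oplus\sigma$.

For $n\ge1$, the $n$-th exterior power is contained in $\lambda^{\otimes n}$, which is a multiple of $\lambda$. Hence $\pi_0\ominus\mathbf 1$ and $\pi_1$ embed in $\sigma$. Since $\sigma$ is equivalent to the sum of countably many copies of itself, it absorbs each of its subrepresentations as a direct summand. So $\pi_0\oplus\sigma\cong\mathbf 1\oplus\sigma$ and $\pi_1\oplus\sigma\cong\sigma$.
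\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Let $u$ act on $\Hi$, and put $\pi=1_\Hi\otimes\sigma$. The unitary $W(\xi\otimes\e_w)=u(w)\xi\otimes\e_w$ on $\Hi\otimes\ell_2(G)$ satisfies
\[
\lVert(u(g)\otimes\lambda(g))W-W(1\otimes\lambda(g))\rVert\le\delta .
\]
So $u\otimes\sigma$ is within $\delta$ of a unitary conjugate of $\pi$. Tensoring Lemma \ref{lem: koszul} with $u$ shows that $u\oplus(u\otimes\sigma)$ is within $\sqrt2$ of a unitary conjugate of $u\otimes\sigma$. Replacing both occurrences of $u\otimes\sigma$ by conjugates of $\pi$, we find that $u\oplus\pi$ is within $\sqrt2+2\delta$ of a unitary conjugate of $\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: dichotomy}]
The amenable case is Kazhdan's theorem. If $G$ is not amenable, then Theorem \ref{thm: main}(1) and Theorem \ref{thm: sharp} give $\sqrt2\le\Delta_G(\delta)\le\sqrt2+2\delta$ for $0<\delta\le1$.
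\end{proof}

\end{document}
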